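# TRANSCENDENTAL MAHLER MEASURES, LINKS AND HOMOLOGY GROWTH

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 11R06, 57K10; secondary 11J81, 37B40.

**ABSTRACT.** The torsion in the homology of the finite abelian branched covers of a link grows at a rate equal to the Mahler measure of its Alexander polynomial, when that polynomial is nonzero. For a knot the rate is algebraic. We prove that for a link it can be transcendental. In particular, there exists an integer polynomial with transcendental Mahler measure: we exhibit two polynomials in two variables, at least one of which has this property. Moreover, the growth rates of 2-component links generate a field of infinite transcendence degree.

## 1. Introduction.

Every nonzero Laurent polynomial has a Mahler measure, the geometric mean of its absolute value on the unit torus. For an integer polynomial in one variable, Jensen's formula expresses the measure in terms of the roots and shows that it is an algebraic number. In several variables there is no such formula.

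The measure entered knot theory through a question of C. McA. Gordon [Go] about the homology of cyclic branched covers, answered by R. Riley [Ri] and by F. González-Acuña and H. Short [GoSh]. D. Silver and S. Williams [SiWi] then proved that, for a link with nonzero Alexander polynomial, the Mahler measure of the polynomial is the exponential growth rate of homology torsion in the finite abelian branched covers. T. Lê [Le] treated links whose polynomial vanishes, and V. Dimitrov [Dim] proved that the averages behind these results converge along cubical lattices. By a theorem of D. Lind, K. Schmidt and T. Ward [LiScWa], the logarithm of a Mahler measure is also the entropy of an algebraic dynamical system.

These theorems identify the growth rate, but they do not say what kind of number it is. C. Smyth [Sm] found that the logarithm of the measure of $1+x+y$ is $\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$. Since that evaluation and D. Boyd's study [Bo] of the range of Mahler measure, it has been expected that measures in several variables are usually transcendental. To our knowledge, it has not been shown that even one of them is. The known evaluations that are not visibly algebraic involve $L$-values or polylogarithms, whose exponentials are out of reach of transcendence theory.

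We prove that transcendental Mahler measures exist, that infinitely many are algebraically independent, and that the same is true of the growth rates of links. The closest earlier formulas are those of J. Cassaigne and V. Maillot [Ma] and S. Vandervelde [Va] for curves of genus zero. There $\pi$ times the logarithm of the measure is a sum of dilogarithms and of products of an angle with a logarithm. We find polynomials for which the dilogarithms cancel while one such product survives. The measure then has the form $r^{\phi/\pi}$ up to a rational factor, and classical theorems about the exponential function apply.

The integration is elementary and is given in full. The results from transcendence theory are stated in Section 4.

## 2. Statement of results.

Let $\mathcal R_d=\mathbf Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. For a nonzero Laurent polynomial $f$ in $d$ variables with complex coefficients, put
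$$\mathbf m(f)=\int_{\mathbf S^d}\log|f(\mathbf s)|\,d\mathbf s,\qquad \mathbf M(f)=\exp \mathbf m(f),$$
where $d\mathbf s$ is normalized Haar measure on the unit torus $\mathbf S^d\subset\mathbf C^d$. The *Mahler measure* $\mathbf M$ is multiplicative. In two variables we often write $x,y$ for $u_1,u_2$.

Let $l\subset S^3$ be an oriented link of $d$ components. A finite-index subgroup $\Lambda$ of $H_1(S^3-l)\cong\mathbf Z^d$ determines a cover $M_\Lambda$ of $S^3$ branched over $l$. Write $b_\Lambda$ for the order of the torsion subgroup of $H_1(M_\Lambda;\mathbf Z)$, and $\langle\Lambda\rangle$ for the length of a shortest nonzero vector of $\Lambda$. The *growth rate* of $l$ is
$$\rho(l)=\limsup_{\langle\Lambda\rangle\to\infty}\ b_\Lambda^{\,1/|\mathbf Z^d/\Lambda|}.$$
Theorem 2.1 of [SiWi] states that
$$\rho(l)=\mathbf M(\Delta)\tag{2.1}$$
whenever the Alexander polynomial $\Delta\in\mathcal R_d$ of $l$ is nonzero. In particular, the growth rate of a knot is algebraic.

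For real $t>1$ define
$$f_t(x,y)=t(t^2+1)\,(x^2-1)^2(y+1)+(t^2-1)^2\,x(x^2+1)(y-1),$$
$$\xi(t)=\frac4\pi\arctan\frac1t .$$

**Theorem 2.1.** *For every real $t>1$,*
$$\mathbf M(f_t)=t^2(t^2+1)\,t^{\xi(t)}.$$

**Theorem 2.2.** *There exist polynomials in $\mathbf Z[x,y]$ with transcendental Mahler measure. More precisely:*

*(i) If $t>1$ is rational and $t'=(t+1)/(t-1)$, then at least one of $\mathbf M(f_t)$ and $\mathbf M(f_{t'})$ is transcendental.*

*(ii) If $n\ge2$ is an integer, then at most one of the numbers $\mathbf M(f_n),\ \mathbf M(f_{n^2}),\ \mathbf M(f_{n^3}),\dots$ is algebraic.*

**Theorem 2.3.** *The Mahler measures of the nonzero polynomials in $\mathbf Z[x,y]$ of degree at most $4$ in $x$ and at most $1$ in $y$ generate a field of infinite transcendence degree over $\mathbf Q$.*

**Theorem 2.4.** *There is a $2$-component link whose growth rate is transcendental. In fact, there is an infinite sequence of $2$-component links whose growth rates are algebraically independent over $\mathbf Q$.*

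For nonzero $f\in\mathcal R_d$, the $\mathbf Z^d$-action on the Pontryagin dual of $\mathcal R_d/(f)$ has topological entropy $\mathbf m(f)$ [LiScWa]. Theorem 2.2 therefore has the following consequence.

**Corollary 2.5.** *There is a $\mathbf Z^2$-action by automorphisms of a compact abelian group whose entropy is finite and is not the logarithm of an algebraic number.*

The simplest case of Theorem 2.2(i) is $t=2$, $t'=3$. Put $\xi=\xi(2)\approx0.59033$. Then $\xi(3)=1-\xi$, and after dividing $f_3$ by $2$ we have
$$\mathbf M\big(10(x^2-1)^2(y+1)+9x(x^2+1)(y-1)\big)=20\cdot2^{\xi}\approx30.112,$$
$$\mathbf M\big(15(x^2-1)^2(y+1)+32x(x^2+1)(y-1)\big)=135\cdot3^{-\xi}\approx70.579 .$$
At least one of these two numbers is transcendental. Our method does not tell which. We return to this point in Section 6.

## 3. An integral and its Mahler measures.

Jensen's formula in the variable $y$ gives
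$$\mathbf m\big(g(x)+h(x)y\big)=\frac1{2\pi}\int_0^{2\pi}\log\max\big(|g(e^{i\theta})|,|h(e^{i\theta})|\big)\,d\theta.\tag{3.1}$$
The points where the maximum passes from $|g|$ to $|h|$ divide the circle into arcs. The integral of a logarithm over such an arc is in general a combination of dilogarithms. We describe a case in which it is elementary.

Let $\ell>0$ and $0<\phi<\pi$, and put $A=\cosh\ell$, $B=\cos\phi$. Define $\theta_0\in(0,\phi)$ by
$$\tan\frac{\theta_0}2=\tanh\frac\ell2\,\tan\frac\phi2,\tag{3.2}$$
and put $c_0=\cos\theta_0$. Then $B<c_0<1$. Squaring (3.2), we find
$$\kappa:=\frac{1-c_0}{1+c_0}=\frac{(A-1)(1-B)}{(A+1)(1+B)},\qquad c_0=\frac{1+AB}{A+B}.\tag{3.3}$$
Consider the rational function
$$R(c)=\frac{(A-c)(c-B)}{1-c^2}=1+(A+B)\,\frac{c-c_0}{1-c^2}.\tag{3.4}$$
The two expressions agree by (3.3). Since $A+B>0$, we have $R>1$ on $(c_0,1)$, $R(c_0)=1$, and $0\le R\le1$ on $[B,c_0]$.

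**Lemma 3.1.** $\displaystyle\int_0^{\theta_0}\log R(\cos\theta)\,d\theta=\ell\,\phi.$

The lemma is a disguised form of Kummer's formula, which expresses the imaginary part of the dilogarithm through Clausen's function (see [Lew]). We found it in that way, but a direct proof is shorter.

**Proof.** Fix $\phi$, and denote the integral by $I(\ell)$. The integrand is
$$\log(\cosh\ell-\cos\theta)+\log\frac{\cos\theta-B}{\sin^2\theta}.$$
The first term is smooth for $\ell>0$. The second does not depend on $\ell$, is continuous on $(0,\phi)$, and is integrable near $0$. Hence we may differentiate with respect to $\ell$. The moving endpoint contributes nothing, because $R(\cos\theta_0)=1$. Thus
$$I'(\ell)=\int_0^{\theta_0}\frac{\sinh\ell}{\cosh\ell-\cos\theta}\,d\theta=2\arctan\Big(\coth\frac\ell2\,\tan\frac{\theta_0}2\Big)=\phi,$$
by (3.2). For $\ell\le1$ and $0<\theta<\theta_0$,
$$0\le\log R(\cos\theta)\le\log\frac{2(1+\cosh1)}{\sin^2\theta},$$
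and the upper bound is integrable. Since $\theta_0\to0$ as $\ell\to0$, it follows that $I(\ell)\to0$. Therefore $I(\ell)=\ell\phi$. ∎

**Proof of Theorem 2.1.** Put $a=t(t^2+1)$ and $K=(t^2-1)^2/(2a)$. For $x=e^{i\theta}$ we have $(x^2-1)^2=-4x^2\sin^2\theta$ and $x(x^2+1)=2x^2\cos\theta$. So
$$f_t=-4ax^2\big[(\sin^2\theta+K\cos\theta)+(\sin^2\theta-K\cos\theta)\,y\big].$$
For real $p,q$, the larger of $|p+q|$ and $|p-q|$ is $|p|+|q|$. Hence (3.1) gives
$$\mathbf m(f_t)=\log4a+\frac2\pi\int_0^{\pi/2}\log(\sin^2\theta+K\cos\theta)\,d\theta.$$
Since $\int_0^{\pi/2}\log\sin^2\theta\,d\theta=-\pi\log2$, this becomes
$$\mathbf m(f_t)=\log a+\frac2\pi\int_0^{\pi/2}\log\Big(1+\frac{K\cos\theta}{\sin^2\theta}\Big)\,d\theta.\tag{3.5}$$

Now take $\ell=\log t$ and $\phi=\pi/2+2\arctan(1/t)$. Then
$$A=\frac{t^2+1}{2t},\qquad B=-\frac{2t}{t^2+1}=-\frac1A,\qquad A+B=K.$$
By (3.3), $c_0=0$ and $\theta_0=\pi/2$. By (3.4), the integral in (3.5) is the one in Lemma 3.1. Consequently
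$$\mathbf m(f_t)=\log a+\frac2\pi\,\ell\phi=\log a+\big(1+\xi(t)\big)\log t.$$
∎

In Theorem 2.1 the angle and the logarithm are tied to each other. For algebraic independence we need to vary them separately. This can be done with a quotient of two measures.

**Proposition 3.2.** *Let $1<r\le2$ and $0<\phi<\pi$. Put $\ell=\log r$, and let $A,B,\kappa$ be as above. With $c=(x+x^{-1})/2$, define*
$$G=(1-c)^2+\kappa\,(A-c)(c-B)\,y,\qquad H=(1-c)+\kappa\,(1+c)\,y.$$
*Then*
$$r^{\phi/\pi}=2\,\mathbf M(G)/\mathbf M(H).$$

**Proof.** Let $Q(c)=\kappa(1+c)/(1-c)$. This function is nonnegative and increasing on $[-1,1)$, and $Q(c_0)=1$. Also
$$RQ=\kappa\,\frac{(A-c)(c-B)}{(1-c)^2}.$$
Write $\log^+s=\log\max(1,s)$. Since $\mathbf m(1-c)=-\log2$, formula (3.1) gives
$$\mathbf m(G)=-2\log2+\frac1\pi\int_0^\pi\log^+|RQ|\,d\theta,\qquad \mathbf m(H)=-\log2+\frac1\pi\int_0^\pi\log^+Q\,d\theta,$$
where $R$ and $Q$ are evaluated at $c=\cos\theta$.

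On $(c_0,1)$ both $R$ and $Q$ exceed $1$. On $[B,c_0]$ both lie in $[0,1]$. On $(-1,B]$ we have $Q<1$. On that interval $(A-c)/(1-c)$ is increasing and $(B-c)/(1-c)$ is decreasing, and both are nonnegative, so
$$|RQ|\le\kappa\cdot\frac{A-B}{1-B}\cdot\frac{1+B}2=\frac{(A-1)(A-B)}{2(A+1)}<\frac{A-1}2<1,$$
because $A\le5/4$.

Thus both integrands vanish for $\theta>\theta_0$, and their difference is $\log R$ for $\theta<\theta_0$. Lemma 3.1 now gives $\mathbf m(G)-\mathbf m(H)=-\log2+\ell\phi/\pi$. ∎

## 4. Exponentials and transcendence.

We prove Theorems 2.2 and 2.3 here, and end with two examples. Three published results are needed.

**Theorem 4.1** (six exponentials; Lang [La], Ramachandra [Ra]). *Let $v_1,v_2$ be complex numbers that are linearly independent over $\mathbf Q$, and let $w_1,w_2,w_3$ be complex numbers that are linearly independent over $\mathbf Q$. Then at least one of the six numbers $e^{v_jw_k}$ is transcendental.*

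**Theorem 4.2** (Baker [Ba, Theorems 2.1 and 3.1]). *Let $\lambda_1,\dots,\lambda_n$ be logarithms of nonzero algebraic numbers, linearly independent over $\mathbf Q$. Then they are linearly independent over $\overline{\mathbf Q}$. Moreover, there is a constant $C$ such that*
$$|h_1\lambda_1+\cdots+h_n\lambda_n|\ge N^{-C}$$
*whenever $N\ge2$ and $h_1,\dots,h_n$ are integers, not all zero, of absolute value at most $N$.*

Call a tuple $(z_1,\dots,z_n)$ of complex numbers *strongly independent* if for every $\epsilon>0$ there is an $N_0$ such that
$$|h_1z_1+\cdots+h_nz_n|\ge\exp(-N^\epsilon)$$
whenever $N\ge N_0$ and $h_1,\dots,h_n$ are integers, not all zero, of absolute value at most $N$.

**Theorem 4.3** (Philippon [Ph], Diaz [Dia]; see [NePh, Chapter 14]). *Let $n\ge3$. If $(v_1,\dots,v_n)$ and $(w_1,\dots,w_n)$ are both strongly independent, then the field generated by the $n^2$ numbers $e^{v_jw_k}$ has transcendence degree at least $n/2-1$ over $\mathbf Q$.*

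The cited results are somewhat sharper, but this form is enough.

The angles in Theorem 2.1 are arguments of algebraic numbers. Indeed,
$$\beta(t):=\frac{t+i}{t-i}=e^{\pi i\,\xi(t)/2}.\tag{4.1}$$

**Lemma 4.4.** *Let $t>1$ be rational, and let $t'=(t+1)/(t-1)$.*

*(a) The number $\xi(t)$ is irrational, and $\xi(t')=1-\xi(t)$.*

*(b) The numbers $\log t$ and $\log t'$ are linearly independent over $\mathbf Q$.*

*(c) If $n\ge2$ and $1\le j<k$ are integers, then $1,\ \xi(n^j),\ \xi(n^k)$ are linearly independent over $\mathbf Q$.*

**Proof.** (a) The number $\beta(t)$ lies in $\mathbf Q(i)$ and has argument strictly between $0$ and $\pi/2$. The only roots of unity in $\mathbf Q(i)$ are $\pm1$ and $\pm i$, so $\xi(t)$ is irrational. The addition formula for the tangent gives $\arctan(1/t)+\arctan(1/t')=\pi/4$.

(b) Write $t=a/b$ in lowest terms, with $a>b\ge1$. The numerator of $t'$ in lowest terms divides $a+b$, so it is prime to $a$. Since $a>1$, no positive power of $t$ is a positive power of $t'$. Both logarithms are positive, and the claim follows.

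(c) By Zsigmondy's theorem [Zs], there is a prime $q$ modulo which $n$ has order exactly $4k$. Then $q$ is odd, and it divides $n^{2k}+1$ but not $n^{2j}+1$. A Gaussian prime $\varpi$ dividing $q$ therefore divides exactly one of $n^k\pm i$, and neither of $n^j\pm i$.

Suppose that $h_0+h_1\xi(n^j)+h_2\xi(n^k)=0$ with integer coefficients. By (4.1),
$$i^{h_0}\,\beta(n^j)^{h_1}\,\beta(n^k)^{h_2}=1.$$
Taking the valuation at $\varpi$ gives $h_2=0$. Then $h_0=h_1=0$ by (a). ∎

**Proof of Theorem 2.2.** (i) Put $\xi=\xi(t)$ and take
$$(v_1,v_2)=(1,\ \xi),\qquad (w_1,w_2,w_3)=(\pi i/2,\ \log t,\ \log t').$$
The $v_j$ are linearly independent over $\mathbf Q$ by Lemma 4.4(a). So are the $w_k$, by Lemma 4.4(b) and because $w_1$ is imaginary while $w_2,w_3$ are real. The six exponentials are
$$i,\quad t,\quad t',\quad \beta(t),\quad t^{\xi},\quad (t')^{\xi}.$$
The first four are algebraic. By Theorem 4.1, one of the last two is transcendental. By Theorem 2.1 and Lemma 4.4(a), $\mathbf M(f_t)$ and $\mathbf M(f_{t'})$ are nonzero rational multiples of $t^{\xi}$ and $(t')^{-\xi}$, respectively. This proves (i). Since $f_2$ and $f_3$ have integer coefficients, the first assertion of the theorem follows.

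(ii) Let $1\le j<k$ and take
$$(v_1,v_2)=\Big(1,\ \frac{2\log n}{\pi i}\Big),\qquad (w_1,w_2,w_3)=\frac{\pi i}2\,\big(1,\ \xi(n^j),\ \xi(n^k)\big).$$
The $v$'s are linearly independent over $\mathbf Q$ because $v_2$ is not real, and the $w$'s are so by Lemma 4.4(c). The six exponentials are
$$i,\quad \beta(n^j),\quad \beta(n^k),\quad n,\quad n^{\xi(n^j)},\quad n^{\xi(n^k)}.$$
Again one of the last two is transcendental. By Theorem 2.1, $\mathbf M(f_{n^j})$ is a positive integer times the $j$th power of $n^{\xi(n^j)}$, and likewise for $k$. So $\mathbf M(f_{n^j})$ and $\mathbf M(f_{n^k})$ are not both algebraic. ∎

**Proof of Theorem 2.3.** Let $F$ be the field in the statement. Suppose that $r\in(1,2]$ and $\cos\phi$ are rational, with $0<\phi<\pi$. Then the numbers $A,B,\kappa$ of Proposition 3.2 are rational. So suitable positive integer multiples of $x^2G$ and $xH$ belong to $\mathbf Z[x,y]$ and have the permitted degrees. It follows that
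$$r^{\phi/\pi}\in F.\tag{4.2}$$

Fix $n\ge3$. Choose distinct odd primes $p_1,\dots,p_n$, and divide each by a power of $2$ to obtain numbers $r_1,\dots,r_n\in(1,2)$. By unique factorization, their logarithms are linearly independent over $\mathbf Q$.

Next choose distinct primes $q_1,\dots,q_n$ congruent to $1$ modulo $4$. Write $q_k=\varpi_k\overline\varpi_k$ with $\varpi_k$ a Gaussian prime in the open first quadrant, and put $\phi_k=2\arg\varpi_k\in(0,\pi)$. Then $e^{i\phi_k}=\varpi_k/\overline\varpi_k$, so $\cos\phi_k$ is rational. By unique factorization in $\mathbf Z[i]$, the logarithms $i\phi_1,\dots,i\phi_n$ are linearly independent over $\mathbf Q$.

By Theorem 4.2, the tuples
$$(\log r_1,\dots,\log r_n)\qquad\text{and}\qquad(\phi_1/\pi,\dots,\phi_n/\pi)$$
are strongly independent. By Theorem 4.3, the numbers $r_j^{\phi_k/\pi}$ generate a field of transcendence degree at least $n/2-1$. They lie in $F$ by (4.2), and $n$ is arbitrary. ∎

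**Remark 4.5.** Let $\widetilde{\mathcal L}$ be the $\overline{\mathbf Q}$-vector space spanned by $1$ and all logarithms of nonzero algebraic numbers. D. Roy [Ro] proved that if $v_1,v_2$ and $w_1,w_2,w_3$ are each linearly independent over $\overline{\mathbf Q}$, then some product $v_jw_k$ lies outside $\widetilde{\mathcal L}$.

This applies to the numbers in the proof of Theorem 2.2(i). The $w_k$ are linearly independent over $\overline{\mathbf Q}$ by Theorem 4.2. The same theorem shows that $\xi$ is transcendental, since it is the ratio of two logarithms that are linearly independent over $\mathbf Q$. Hence one of $\mathbf m(f_t)$ and $\mathbf m(f_{t'})$ lies outside $\widetilde{\mathcal L}$. For that polynomial, the measure and its logarithm are both transcendental.

**Example 4.6.** (i) Let $\xi=\xi(2)$, and let $j,k\ge0$ be integers, not both zero. The measure of $f_2^{\,j}f_3^{\,k}$ is a rational multiple of $(2^j3^{-k})^{\xi}$. Different ratios $j:k$ give multiplicatively independent numbers $2^j3^{-k}$. The proof of Theorem 2.2(i) then shows that this measure is transcendental for all but at most one value of the ratio.

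(ii) The irrationality of $\xi(t)$ is essential. For $t=2+\sqrt3$ we have $\xi(t)=1/3$ and $(t^2-1)^2=3t(t^2+1)$. Dividing $f_t$ by $t(t^2+1)$, we obtain
$$\mathbf M\big((x^2-1)^2(y+1)+3x(x^2+1)(y-1)\big)=(2+\sqrt3)^{4/3}.$$

## 5. Links with prescribed growth.

It remains to pass from polynomials to links. We use the surgery method of J. Levine [Lev]. The next proposition is of a well-known type, and we include a proof for completeness.

Write $\bar f(u_1,u_2)=f(u_1^{-1},u_2^{-1})$, and write $\doteq$ for equality up to a unit of $\mathcal R_2$. Recall that the Alexander polynomial of a link is the order of the first homology module of the maximal abelian cover of its exterior (see [Hi]). If that module has a square presentation matrix, the order is its determinant.

**Proposition 5.1.** *For every nonzero $f\in\mathcal R_2$ there is an oriented $2$-component link $l$ with Alexander polynomial*
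$$\Delta\doteq(u_1-1)(u_2-1)\,f\bar f.$$
*Consequently, $\rho(l)=\mathbf M(f)^2$.*

**Proof.** Let $X$ be the exterior of the trivial $2$-component link, with meridians $a,b$ and splitting sphere $S$. Then $X\simeq S^1\vee S^1\vee S^2$, where the circles are $a$ and $b$ and the sphere is $S$. Let $\tilde X$ be the maximal abelian cover. The modules $H_1(\tilde X)$ and $H_2(\tilde X)$ are free of rank one over $\mathcal R_2$. The first is generated by a lift $z$ of the commutator $aba^{-1}b^{-1}$, and the second by a lift $\tilde S$ of $S$.

The loop $z$ crosses four lifts of $S$. They are indexed by the corners of a unit square in $\mathbf Z^2$, and the signs of the crossings alternate around the square. Hence the intersection numbers satisfy
$$\sum_{g\in\mathbf Z^2}(\tilde S\cdot gz)\,g\ \doteq\ (u_1-1)(u_2-1).\tag{5.1}$$

Choose a simple closed curve $\gamma$ in the interior of $X$ with a closed lift $\tilde\gamma$ representing $fz$. Changing crossings of $\gamma$ with itself does not alter its homotopy class in $X$, so we may assume that $\gamma$ is unknotted in $S^3$. Then $+1$ surgery on $\gamma$ yields $S^3$ again, and it turns the trivial link into a link $l$. The exterior $E$ of $l$ is obtained from $Y=X-\operatorname{int}N(\gamma)$ by attaching a solid torus.

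Since $\gamma$ is null-homologous in $X$, its longitude is null-homologous in $Y$. So the surgery curve is homologous in $Y$ to the meridian of $\gamma$. It follows that the maximal abelian covers $\tilde X$ and $\tilde E$ restrict to the same cover $\tilde Y$ of $Y$. It also follows that the old and the new solid torus both lift homeomorphically.

By excision, $H_1(\tilde X,\tilde Y)=0$, and $H_2(\tilde X,\tilde Y)$ is free of rank one, generated by a meridian disk of $\tilde\gamma$. The map $H_2(\tilde X)\to H_2(\tilde X,\tilde Y)$ sends $\tilde S$ to $k$ times this generator, where
$$k=\sum_{g\in\mathbf Z^2}(\tilde S\cdot g\tilde\gamma)\,g\ \doteq\ (u_1-1)(u_2-1)\,\bar f$$
by (5.1). The homology sequence of the pair therefore gives an exact sequence
$$0\to\mathcal R_2/(k)\to H_1(\tilde Y)\to H_1(\tilde X)\to0.$$
It splits because $H_1(\tilde X)$ is free.

The module $H_1(\tilde E)$ is the quotient of $H_1(\tilde Y)$ by the submodule generated by a lift of the surgery curve. That curve is homotopic to $\gamma$ in $N(\gamma)$, so a suitable lift maps to $fz$ in $H_1(\tilde X)$. Thus $H_1(\tilde E)$ has a presentation matrix of the form
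$$\begin{pmatrix}k&0\\ *&f\end{pmatrix},$$
and $\Delta\doteq kf$.

Finally, $\mathbf M(u_j-1)=1$ and $\mathbf M(\bar f)=\mathbf M(f)$. Since $\Delta\ne0$, equation (2.1) gives $\rho(l)=\mathbf M(f)^2$. ∎

**Proof of Theorem 2.4.** A transcendence basis of a field can be selected from any generating set. So Theorem 2.3 provides polynomials $g_1,g_2,\dots\in\mathbf Z[x,y]$ whose Mahler measures are algebraically independent. The squares of these measures are algebraically independent too. By Proposition 5.1, they are growth rates of $2$-component links. ∎

The first assertion of Theorem 2.4 does not need Theorems 4.2 and 4.3, as the next example shows.

**Example 5.2.** Apply Proposition 5.1 to the two polynomials displayed at the end of Section 2. We obtain two links with growth rates
$$400\cdot4^{\xi}\approx906.7\qquad\text{and}\qquad18225\cdot9^{-\xi}\approx4981.3,$$
where $\xi=\frac4\pi\arctan\frac12$. By Theorem 2.2(i), at least one of these rates is transcendental.

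## 6. Conclusion.

The results above are unconditional, but they stop short of naming a single polynomial whose measure is transcendental. They also say nothing about Smyth's number $\mathbf M(1+x+y)$, in which the dilogarithm does not cancel.

For our polynomials the missing step is a familiar one. The four exponentials conjecture (see [Wa]) asserts that Theorem 4.1 remains true with two numbers $w_k$ in place of three. Applied to $(1,\xi(t))$ and $(\pi i/2,\log t)$, it would show that $\mathbf M(f_t)$ is transcendental whenever $t>1$ is algebraic and $\xi(t)$ is irrational. This suggests the following.

**Conjecture 6.1.** *If $a$ and $b$ are positive integers with $b\ne3a$, then the Mahler measure of*
$$a(x^2-1)^2(y+1)+b\,x(x^2+1)(y-1)$$
*is transcendental.*
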